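\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Pin}{\operatorname{Pin}(2)}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Thom}{Thom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[A Short Proof of the $10/8+4$ Theorem]{Furuta--Mahowald Classes and a Short Proof of the $10/8+4$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

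\begin{document}

\begin{abstract}
Hopkins, Lin, Shi and Xu determined exactly when the $\Pin$-equivariant stable maps in Furuta's approach to the $11/8$-Conjecture exist. We give a short proof of their theorem, in both directions and in all cases.

The maps are constructed by an induction whose main step is a count of Adams filtration. All the obstructions come from one parity condition in equivariant $KO$-theory, and the same condition yields the exceptional maps that disprove Jones's conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Intersection forms of spin 4-manifolds}
The theorem discussed in this paper grew out of the following problem.

\begin{quest}
For which $p,q\geq1$ is there a closed smooth spin $4$-manifold with intersection form
$2pE_8\oplus q\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$?
\end{quest}

Matsumoto's $\frac{11}{8}$-Conjecture \cite{Mat} predicts that the answer is $q\geq 3p$. Furuta \cite{Fur} used the Seiberg--Witten equations to connect this problem with equivariant homotopy theory. Let $G=\Pin=T\cup jT\subset\HH$, where $T$ is the unit circle in $\mathbb C$. The group $G$ acts on $\HH$ by left multiplication, and on a line $\Rt$ through $G/T=\{\pm1\}$. For a representation $V$, write $a_V:S^0\to S^V$ for the inclusion of $\{0,\infty\}$.

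\begin{df}[\cite{HLSX}]
A \emph{level-$(p,q)$ Furuta--Mahowald class} is a $G$-equivariant stable map $\gamma:S^{p\HH}\to S^{q\Rt}$ with $\gamma\circ a_{\HH}^p=a_{\Rt}^q$.
\end{df}

Furuta showed that a manifold with the above form gives such a class, and that such a class forces $q\geq 2p+1$. This leads to a purely homotopical question.

\begin{quest}\label{q:main}
For which $(p,q)$ is there a Furuta--Mahowald class?
\end{quest}

\subsection{Main theorem}
Crabb \cite{Cra} and Stolz \cite{Sto} studied the analogous question for the subgroup $C_4\subset G$. Furuta's bound was improved by Minami \cite{Min}, Schmidt \cite{Sch} and Furuta--Kametani \cite{FK}, and Jones conjectured a complete answer (see \cite{FKMM}). Hopkins, Lin, Shi and Xu settled Question~\ref{q:main}. Their answer agrees with Jones's except when $p\equiv4\pmod 8$.

\begin{thm}[Hopkins--Lin--Shi--Xu {\cite[Theorem 1.21]{HLSX}}]\label{thm:main}
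Let $p\geq2$. There is a level-$(p,q)$ Furuta--Mahowald class if and only if
\[
q\geq\begin{cases}
2p+2& p\equiv1,2,5,6\pmod 8,\\
2p+3& p\equiv3,4,7\pmod 8,\\
2p+4& p\equiv0\pmod 8.
\end{cases}
\]
\end{thm}

As they explain, it follows that $b_2\geq\frac{10}{8}|\operatorname{sign}|+4$ for every closed simply connected smooth spin $4$-manifold not homeomorphic to $S^4$, $S^2\times S^2$ or $K3$. The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}. The only previous proof that we know of is the original one. We assume none of its intermediate results; the classical facts that we use are listed in Section~\ref{sec:prelim}.

\subsection{Summary of techniques}
We keep the setting of \cite{HLSX}: a tower of Thom spectra $X(m)$ over $BG$, and an induction that moves eight columns at a time. There are three changes.

\begin{enumerate}[leftmargin=*]
\item The map $X(m+8)\to X(m)$ does not lower skeleta by eight, and one extra cell has to be controlled during the induction. In \cite[Section 5]{HLSX} this is done by a long chase through cell diagrams which involves the two preceding stages. We show that the extra cell can simply be coned off. In the relevant range the cells of dimension divisible by four split off, and on them the map visibly has Adams filtration at least three. This leaves only a group of order four, which two Toda brackets eliminate.

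\item The sharpest obstructions in \cite{HLSX} depend on that induction and on a study of $j$-based Atiyah--Hirzebruch spectral sequences. We get all the obstructions directly. A Furuta--Mahowald class expresses an Euler class as the transfer of a stable cohomotopy class of $\CP^n$. Equivariant $KO$-theory then forces one explicit rational multiple of the degree of that class to be odd. The coefficients that occur have a closed form, so the arithmetic takes a few lines.

\item The same parity condition shows that a certain transfer is nonzero. This produces the exceptional classes for $p\equiv4\pmod8$.
\end{enumerate}

Several ingredients come from earlier work. The reduction in Section~\ref{subsec:reduction} and the $\eta^2$-attaching map in Section~\ref{sec:attach} are from \cite{HLSX}. The proofs of Corollary~\ref{cor:phi} and Lemma~\ref{lem:xi} adapt arguments from Sections 7 and 10 of that paper. Bounding the Adams filtration of an Euler class is Stolz's method \cite{Sto}, and transfer splittings of $BG$ appear in Mitchell--Priddy \cite{MP}. The use of $KO_G$-theoretic Euler classes, and the case $\xi=0$ of Proposition~\ref{prop:parity}, go back to Furuta--Kametani \cite{FK} and Schmidt \cite{Sch}; see also \cite{Lin} and \cite[Section 6]{HLSX}. Bauer and Furuta \cite{BF} obtained divisibility conditions on the degree of a cohomotopy class of $\CP^n$ from $K$-theory, and Bauer \cite{Bau} studied the parity of this degree for equivariant maps.

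\subsection{Summary of contents}
Section~\ref{sec:outline} divides the proof into four steps and deduces Theorem~\ref{thm:main} from them. Section~\ref{sec:prelim} lists the results that we quote, and Section~\ref{sec:attach} describes the local structure of $X(m)$. Steps 1, 2 and 4 are carried out in Sections~\ref{sec:step1}, \ref{sec:step2} and \ref{sec:step4}. Step 3 is short enough to be proved in the outline. Appendix~\ref{app} contains the arithmetic.

\section{Outline of Proof for Main Theorem}\label{sec:outline}

\subsection{Equivariant to nonequivariant reduction}\label{subsec:reduction}
Let $B=BG=S(\infty\HH)/G$, and let $\lambda$ be the line bundle associated to $\Rt$. The bundle $\RP^2\to B\to\HP^\infty$ gives $B$ one cell in each dimension $\not\equiv3\pmod4$. The skeleton $B^{4p-2}=S(p\HH)/G$ is doubly covered by $\CP^{2p-1}$. By the Leray--Hirsch theorem,
\[
H^*(B;\F)=\F[w,v]/(w^3),\qquad w=w_1(\lambda),\quad |v|=4,
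\]
where $v$ is pulled back from $\HP^\infty$.

For $m\geq0$ put $X(m)=\Thom(B,-m\lambda)$. It has an $n$-cell exactly when $n\geq-m$ and $n+m\not\equiv3\pmod 4$. For a CW spectrum $X$ we write $X^n$ for the $n$-skeleton, $X_l=X/X^{l-1}$ and $X_l^n=X^n/X^{l-1}$.

The map $a_{\Rt}$ induces maps $a:X(m+1)\to X(m)$, which are multiplication by $w$ in mod $2$ cohomology. We fix cellular representatives for them. The cofiber sequence $S^0\to S^{\Rt}\to\Sigma(G/T)_+$ gives cofiber sequences
\begin{equation}\label{eq:cofiber}
X(m+1)^{4p-3-m}\xrightarrow{\ a\ }X(m)^{4p-2-m}\xrightarrow{\ t\ }\Sigma^{-m}\CP^{2p-1}_+\qquad(1\leq p\leq\infty),
\end{equation}
where $t$ is the transfer of the double cover. Let $c(0):X(0)=\Sigma^\infty B_+\to S^0$ be the collapse map, and put $c(m)=c(0)\,a^m$.

\begin{prop}\label{prop:reduction}
There is a level-$(p,q)$ Furuta--Mahowald class if and only if $c(q)$ is null on $X(q)^{4p-2-q}$.
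\end{prop}

\begin{proof}
By the cofiber sequence $S(p\HH)_+\to S^0\to S^{p\HH}$, the class exists if and only if $S(p\HH)_+\wedge S^{-q\Rt}\to S^0$ is null. The source is free and the target has trivial action. So we may pass to the orbit spectrum of the source \cite[Theorem II.4.5]{LMS}, which is $X(q)^{4p-2-q}$.
\end{proof}

\begin{lem}\label{lem:drop}
The map $a^3$ carries $X(m+3)^n$ into $X(m)^{n-1}$ for all $n$. In particular, a class of level $(p,q)$ gives one of level $(p+1,q+3)$.
\end{lem}

\begin{proof}
One of $X(m+3),\dots,X(m)$ has no $n$-cell. The second claim follows from Proposition~\ref{prop:reduction}.
\end{proof}

Of course, a class of level $(p,q)$ also gives one of level $(p,q+1)$.

\subsection{Odd primes}
After inverting $2$, the transfer $t$ in \eqref{eq:cofiber} is split injective, so $a$ is null. For $q\geq1$ the obstruction in Proposition~\ref{prop:reduction} is therefore $2$-primary torsion. \emph{From now on all spectra and groups are localized at $2$.} An ``integer'' is an element of $\Z_{(2)}$, and $\ord$ denotes the $2$-adic valuation.

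\subsection{Step 1: the inductive construction}

\begin{thm}\label{thm:induction}
There are maps $f_k:X(8k+4)_{8k+1}\to S^0$, for $k\geq0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $c(8k+4)$ is the quotient map followed by $f_k$.
\item We have $f_ks_k=0$ for some map $s_k:S^{8k+4}\to X(8k+4)_{8k+1}$ that is nonzero on mod $2$ homology.
\item The restrictions $\phi_k\in\pi_{8k+1}$ of the $f_k$ to the bottom cell satisfy $\eta\phi_{k+1}\in\pi_9\cdot\phi_k$.
\end{enumerate}
\end{thm}

Property (i) is the goal, and property (ii) keeps the induction going. Property (iii) is needed only in Step 4.

\subsection{Step 2: a parity condition in $KO$-theory}
Fix $k\geq1$ and put $D=X(8k+2)^{8k-4}$. Taking $p=4k$ in \eqref{eq:cofiber} gives
\begin{equation}\label{eq:D}
X(8k+3)^{8k-5}\xrightarrow{\ a\ }D\xrightarrow{\ t\ }\Sigma^{-8k-2}\CP^{8k-1}_+ .
\end{equation}
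Let $L$ be the standard character of $T$, and also the associated line bundle on complex projective space. Put $x=c_1(L)$ and $y=L+L^{-1}-2$. We identify classes in $K(\CP^n)$ with their Chern characters, so that $y=2\cosh x-2$. Define rational numbers $b_n$, depending on $k$, by the identity of power series
\begin{equation}\label{eq:b}
x^{4k+1}=(L-L^{-1})\sum_{n\geq0}b_ny^n .
\end{equation}
A map $\xi:\Sigma^{-8k-2}\CP^n_+\to S^0$ has \emph{degree} $d$ if $\xi^*(1)=d\,x^{4k+1}$ in integral cohomology.

\begin{prop}\label{prop:parity}
Let $\xi:\Sigma^{-8k-2}\CP^{8k-1}_+\to S^0$ have degree $d$.
\begin{enumerate}[label=(\roman*)]
\item The number $db_n$ is an integer for $n\leq4k-1$.
\item Let $\ell\in\{0,1\}$. If $\xi t$ and $\ell\cdot c(8k+2)$ have the same image in $KO^0(D)$, then $db_{4k-1}\equiv\ell\pmod2$.
\end{enumerate}
\end{prop}

We need three facts about the $b_n$, which are proved in Appendix~\ref{app}.

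\begin{lem}\label{lem:b}\hfill
\begin{enumerate}[label=(\roman*)]
\item For all $k\geq1$, $\ord(b_{4k-1})\geq\ord(b_{4k})+4$.
\item If $k$ is even, then $\ord(b_{4k-1})\geq\ord(b_{4k-2})+1$.
\item If $k$ is odd, then $\ord(b_{4k-1})=3-4k$.
\end{enumerate}
\end{lem}

\subsection{Step 3: the obstructions}

\begin{thm}\label{thm:obstruction}
Let $k\geq1$.
\begin{enumerate}[label=(\roman*)]
\item The map $c(8k+2)$ is not null on $X(8k+2)^{8k-5}$.
\item The map $c(8k+3)$ is not null on $X(8k+3)^{8k-1}$.
\item If $k$ is even, then $c(8k+3)$ is not null on $X(8k+3)^{8k-5}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Proposition~\ref{prop:parity} with $\xi=0$ and $\ell=1$ shows that $c(8k+2)$ is nonzero in $KO^0(D)$. It therefore cannot factor through the top cell of $D$, because $\pi_{8k-4}$ is finite and $\pi_{8k-4}KO$ is torsion free.

(ii) Suppose that it is null. By \eqref{eq:cofiber} with $p=4k+1$, we have $c(8k+2)=\xi t$ on $X(8k+2)^{8k}$ for some $\xi:\Sigma^{-8k-2}\CP^{8k+1}_+\to S^0$, say of degree $d$. Restrict $\xi$ to $\CP^{8k-1}$. Proposition~\ref{prop:parity} shows that $db_n$ is an integer for $n<4k$ and that $db_{4k-1}$ is odd. The image of $\xi$ in $K(\CP^{8k+1})$ is $dx^{4k+1}$, so this group also contains
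\[
dx^{4k+1}-(L-L^{-1})\sum_{n<4k}db_ny^n=2db_{4k}\,x^{8k+1}.
\]
Hence $2db_{4k}$ is an integer. By Lemma~\ref{lem:b}(i), $db_{4k-1}$ is even, a contradiction.

(iii) Suppose that it is null. By \eqref{eq:D}, we have $c(8k+2)=\xi t$ on $D$ for some $\xi$, say of degree $d$. Then $db_{4k-2}$ is an integer and $db_{4k-1}$ is odd. This contradicts Lemma~\ref{lem:b}(ii).
\end{proof}

\subsection{Step 4: the exceptional classes}

\begin{thm}\label{thm:exceptional}
If $k\geq1$ is odd, then $c(8k+3)$ is null on $X(8k+3)^{8k-5}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:reduction} throughout. Let $k\geq0$. By Theorem~\ref{thm:induction}, $c(8k+4)$ is null on $X(8k+4)^{8k}$, and so $c(8k+6)$ is null on $X(8k+6)^{8k}$. This gives the levels $(4k+1,8k+4)$ and $(4k+2,8k+6)$. Lemma~\ref{lem:drop} then gives $(4k+3,8k+9)$ and $(4k+4,8k+12)$. Theorem~\ref{thm:exceptional} gives $(4k,8k+3)$ for odd $k$. This proves the ``if'' part.

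Now let $k\geq1$. Theorem~\ref{thm:obstruction}(i) excludes the level $(4k,8k+2)$. It also excludes $(4k-1,8k)$, since $a^2$ carries $X(8k+2)^{8k-5}$ into $X(8k)^{8k-5}=X(8k)^{8k-6}$. By Lemma~\ref{lem:drop}, the level $(4k-2,8k-3)$ is excluded too. Part (ii) excludes $(4k+1,8k+3)$, and part (iii) excludes $(4k,8k+3)$ for even $k$. This proves the ``only if'' part.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We use cell structures in which every cell carries a mod $2$ homology class, and we take maps to be cellular. A mod $2$ homology isomorphism then induces equivalences on all skeleta and their quotients.

\subsection{Low stems}\label{subsec:stems}
The following facts are in Toda's book \cite{Tod}. We have $\pi_4=\pi_5=0$ and
\begin{gather*}
\pi_1=\Z/2\{\eta\},\quad \pi_2=\Z/2\{\eta^2\},\quad \pi_3=\Z/8\{\nu\},\quad \pi_7=\Z/16\{\sigma\},\\
\pi_9=\Z/2\{\mu\}\oplus\eta\pi_8,\quad \pi_{10}=\Z/2\{\eta\mu\},\quad \pi_{11}=\Z/8\{\zeta\}.
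\end{gather*}
Here $4\nu=\eta^3$, and $\pi_8$ is annihilated by $2$, $\eta^2$ and $\nu$. Moreover, with $\varepsilon\in\pi_8$,
\begin{equation}\label{eq:toda}
\mu\in\langle\eta,2,8\sigma\rangle,\qquad \langle2,\eta,\eta\varepsilon\rangle=\zeta+2\pi_{11}.
\end{equation}
The first bracket defines $\mu$ modulo $\eta\pi_8$. For the second, see \cite[Lemma 9.1]{Tod}.

Let $S^0\xrightarrow{\iota}M\xrightarrow{\kappa}S^1$ be the cofiber sequence of the mod $2$ Moore spectrum. The groups above give
\[
\pi_0M=\Z/2\{\iota\},\quad\pi_1M=\Z/2\{\iota\eta\},\quad\pi_4M=\Z/2,\quad\pi_5M=0.
\]
The generator of $\pi_4M$ is sent to $\eta^3$ by $\kappa$. The group $\pi_{11}M$ has order four, and is generated by $\iota\zeta$ together with any element sent to $\eta\mu$ by $\kappa$.

\subsection{Adams covers}\label{subsec:adams}
For a bounded below spectrum $W$ of finite type, let $\Ext^s(W)$ be the $s$-line of the $E_2$-page of its mod $2$ Adams spectral sequence. Let $W\langle s\rangle$ be the $s$th stage of a minimal Adams resolution. Its $E_2$-page is $\Ext^{\geq s}(W)$. A map to $W$ lifts to $W\langle s\rangle$ exactly when it has Adams filtration at least $s$. A map to $W\langle s\rangle$ that is zero on mod $2$ homology lifts to $W\langle s+1\rangle$.

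We use two standard computations.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} In stems $3$ and $7$, $\Ext^s(M)=0$ for $s\geq3$. In stem $11$, $\Ext(M)$ has dimension two and consists of permanent cycles.
\end{enumerate}
This is read off from the $E_2$-page for the sphere \cite[Chapter 3]{Rav}. The classes in these three stems are $h_2$, $h_3$, $Ph_2$ on the bottom cell and $h_1^2$, $h_2^2$, $Ph_1^2$ on the top cell. The two in stem $11$ survive because $\pi_{11}M$ has order four.

\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=2]
\item\label{A2} Let $r\geq0$. The group $\pi_nS\langle4r+1\rangle$ is zero for $0<n\leq8r$. For $n=8r+1$, $8r+2$, $8r+3$ it is
\[
\Z/2\{\mu_r\},\qquad\Z/2\{\eta\mu_r\},\qquad\Z/8\{\zeta_r\},\qquad\text{with }\eta^2\mu_r=4\zeta_r.
\]
These groups inject into $\pi_n$, and Adams's real $e$-invariant is injective on the last one. Also $\pi_{8r+1}S\langle4r+2\rangle=0$.
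\end{enumerate}
This is the edge of the Adams spectral sequence, with classes $P^rh_1$, $P^rh_1^2$ and $h_0^iP^rh_2$; see \cite{Ad1,Ad2} and \cite[Section 3.4]{Rav}. We have $\mu_0=\eta$, and we may take $\mu=\mu_1$. Recall also that $\pi_0S\langle s\rangle=2^s\Z_{(2)}$.

\subsection{Equivariant $KO$-theory}\label{subsec:KO}
A spin representation of dimension divisible by $8$ has a Thom isomorphism in $KO_G$. Its Euler class is the difference of the two half-spin representations \cite{At2}. This applies to $8k\Rt$ and $4k\HH$. Their Euler classes $\chi_1,\chi_2\in RO(G)$ have characters
\begin{equation}\label{eq:euler}
\chi_1|_T=0,\qquad\chi_1(j)=\pm2^{4k},\qquad\chi_2|_T=y^{4k},\qquad\chi_2(j)=2^{4k}.
\end{equation}
We also use Atiyah's $KR$-theory and its periodicity $KR^{m\Rt}(\mathrm{pt})\cong KO^{-m}(\mathrm{pt})$ \cite{At1}. Bundles with an antilinear lift of the involution whose square is $-1$ give the same theory shifted by four degrees \cite{Dup}.

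\section{Attaching maps in $X(m)$}\label{sec:attach}

\begin{df}
An \emph{$\eta^2$-complex} is the cofiber $C$ of a map $\delta:\Sigma^4M\to\Sigma M$ with $\kappa\delta\iota=\eta^2$. Its cells have dimensions $1,2,5,6$.
\end{df}

\begin{lem}\label{lem:C}
If $C$ is an $\eta^2$-complex, then $\pi_5C=\pi_6C=0$, and the map $\pi_{12}\Sigma M\to\pi_{12}C$ is zero.
\end{lem}

\begin{proof}
Since $\kappa\delta\iota=\eta^2$ and $\kappa\delta\iota\eta=\eta^3$, the map $\delta_*:\pi_nM\to\pi_{n+3}M$ is injective for $n=0$ and bijective for $n=1$. Together with $\pi_5M=0$, this gives the first claim.

For the second claim we show that $\delta_*:\pi_8M\to\pi_{11}M$ is onto. First, $\delta\iota\varepsilon$ lies in $\iota\langle2,\eta^2,\varepsilon\rangle$. This bracket contains $\langle2,\eta,\eta\varepsilon\rangle$ and has indeterminacy $2\pi_{11}$, so $\delta\iota\varepsilon=\iota\zeta$ by \eqref{eq:toda}. Next, choose $\beta\in\pi_8M$ with $\kappa\beta=8\sigma$. Then $\kappa\delta\beta$ lies in $\langle\eta^2,2,8\sigma\rangle$, which contains $\eta\mu$ and has no indeterminacy. So $\delta\iota\varepsilon$ and $\delta\beta$ generate $\pi_{11}M$.
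\end{proof}

\begin{prop}\label{prop:split}
Let $m$ and $n$ be divisible by $4$, with $n\geq-m$. Then
\[
X(m)_n^{n+8}\simeq I\vee\Sigma^nC,
\]
where $I$ has one cell in each of the dimensions $n$, $n+4$, $n+8$, and $C$ is an $\eta^2$-complex.
\end{prop}

\begin{proof}
Write $n+m=4p$, and let $H$ be the bundle associated to $\HH$. It is pulled back from $\HP^\infty$. The cofiber sequence $S(p\HH)_+\to S^0\to S^{p\HH}$ identifies $X(m)_n^{n+8}$ with $\Thom(B^8,pH-m\lambda)$.

The bundle $m\lambda$ is stably trivial over $B^8$. Indeed, its classes $w_1$ and $w_2$ vanish. The remaining obstructions lie in $H^4(B^8;\Z)\cong\Z$ and $H^8(B^8;\Z)\cong\Z$, so they are detected by rational Pontryagin classes, and these vanish for a sum of real line bundles. Thus
\[
X(m)_n^{n+8}\simeq\Sigma^{-m}\Thom(B^8,pH).
\]

The fiber of $B^{10}\to\HP^2$ is $\RP^2$, which has Euler characteristic $1$. So the Becker--Gottlieb transfer \cite{BG}, twisted by $pH$, is a map
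\[
\Thom(\HP^2,pH)\to\Thom(B^{10},pH)
\]
whose composite with the projection is a homology isomorphism. For dimension reasons it factors through $\Thom(B^8,pH)$. Hence $I=\Sigma^{-m}\Thom(\HP^2,pH)$ is a wedge summand. The reduced integral homology of the other summand is $\Z/2$ in degrees $n+1$ and $n+5$, and zero otherwise. So that summand is $\Sigma^nC$, where $C$ is the cofiber of some map $\delta:\Sigma^4M\to\Sigma M$.

It remains to prove that $\kappa\delta\iota=\eta^2$. Subtract $n$ from all dimensions. Since $X(m)_2^5\simeq S^4\vee C_2^5$, it is enough to show that $\eta^2$ on the bottom cell of $X(m)_2^5$ is null.

There is no $2$-cell in $X(m+1)$ and no $3$-cell in $X(m)$. So $a$ induces a map $X(m+1)_3^5\to X(m)_2^5$, which restricts to a map $\theta:S^3\to S^2$ of bottom cells. The cofiber of $a:X(m+1)^3\to X(m)^2$ maps to the cofiber of $\theta$ and, by \eqref{eq:cofiber}, to $\Sigma^{-m}\CP^\infty_+$. Both maps are isomorphisms on mod $2$ cohomology in degrees $2$ and $4$. Since $Sq^2x^{2p+1}=x^{2p+2}$, it follows that $\theta=\eta$.

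Finally, the total Stiefel--Whitney class of $-(m+1)\lambda$ is $1+w+w^2$. So $Sq^1$ and $Sq^2$ are both nonzero on the bottom class of $X(m+1)_3^5$. This complex is therefore $\Sigma^3M$ with a $5$-cell attached along $\iota\eta$. Thus $\eta$ on its bottom cell is null, and so is its image $\theta\eta=\eta^2$.
\end{proof}

\section{Step 1: Proof of Theorem~\ref{thm:induction}}\label{sec:step1}

\subsection{Setting up the induction}
By Lemma~\ref{lem:drop}, $a^4$ carries $X(4)^0$ into $X(0)^{-1}=*$, so $f_0$ exists. Proposition~\ref{prop:split}, with $m=4$ and $n=0$, provides $s_0:S^4=I_4^4\to X(4)_1$. We have $f_0s_0=0$ because $\pi_4=0$.

Now suppose that $f_k$ and $s_k$ are given. To simplify dimensions, put
\[
Y(m)=\Sigma^{-8k}X(8k+m).
\]
Let $Q$ be the cofiber of $s_k:S^4\to Y(4)_1$. For $n\geq4$, let $Q^n$ be the cofiber of $s_k:S^4\to Y(4)_1^n$. By (ii), $f_k$ extends to a map $\bar f:Q\to S^{-8k}$.

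The homology of $Q^{10}$ lies in degrees $1,2,5,6,8,9,10$. Proposition~\ref{prop:split} shows that $Q^6$ is an $\eta^2$-complex, and that
\begin{equation}\label{eq:Q}
Q^4\simeq\Sigma M,\qquad Q^6/Q^4\simeq\Sigma^5M,\qquad Q^{10}/Q^6\simeq S^8\vee\Sigma^9M.
\end{equation}

By Lemma~\ref{lem:drop}, and because $Y(12)$ has no $3$-cell, the map $a^8$ induces
\begin{equation}\label{eq:g}
g:\ Y(12)_4\xrightarrow{\ a\ }Y(11)_3\xrightarrow{\ a^3\ }Y(8)_2\xrightarrow{\ a^3\ }Y(5)_1\xrightarrow{\ a\ }Y(4)_1\longrightarrow Q.
\end{equation}
The map $c(8k+12)$ is the quotient map followed by $\bar fg$. Again by Lemma~\ref{lem:drop}, and because $Y(4)$ has no $7$-cell,
\begin{equation}\label{eq:skel}
g\big(Y(12)_4^{12}\big)\subset Q^{10},\qquad g\big(Y(12)_4^9\big)\subset Q^6.
\end{equation}
Use Proposition~\ref{prop:split} to write $Y(12)_4^{12}\simeq I\vee N$. The cells of $I$ have dimensions $4,8,12$, and those of $N$ have dimensions $5,6,9,10$.

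\subsection{The key vanishing}

\begin{lem}\label{lem:key}
The map $g$ is null on $I\vee N^6$.
\end{lem}

\begin{proof}
On $N^6=\Sigma^5M$, the map $g$ takes values in $Q^6$. It is null there because $\pi_5Q^6=\pi_6Q^6=0$.

Now consider $g:I\to Q^{10}$. The map $I\to Y(11)_3$ is zero on mod $2$ homology, because $Y(11)$ has no cells in dimensions divisible by $4$. The two maps $a^3$ in \eqref{eq:g} are zero on mod $2$ homology by Lemma~\ref{lem:drop}. The same holds for their restrictions to skeleta. So $g|_I$ lifts to a map
\[
\tilde g:I\longrightarrow Q^{10}\langle3\rangle.
\]

By \eqref{eq:Q}, the homology of $Q^{10}$ has a filtration whose quotients are the homologies of $\Sigma M$, $\Sigma^5M$, $\Sigma^9M$ and $S^8$. There is also a map $Q^{10}\to S^8$ of degree one on the $8$-cell. Apply \ref{A1} and the vanishing of $\Ext(S^0)$ in stem $4$. For $s\geq3$ we find that
\begin{enumerate}[label=(\alph*)]
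\item in stem $4$, $\Ext^s(Q^{10})=0$;
\item in stem $8$, the map $\Ext^s(Q^{10})\to\Ext^s(S^8)$ is injective;
\item in stem $12$, the map $\Ext^s(\Sigma M)\to\Ext^s(Q^{10})$ is onto.
\end{enumerate}

By (a), $\tilde g$ factors through $I/S^4$. By (b), the map $\pi_8Q^{10}\langle3\rangle\to\pi_8S^8$ is injective. The composite $I^8\to Q^{10}\to S^8$ has degree zero by \eqref{eq:skel}, so the map on $I/S^4$ is null on its bottom cell. Hence $g|_I$ is the pinch map $I\to S^{12}$ followed by an element of $\pi_{12}Q^{10}$ of Adams filtration at least $3$.

The classes of $\Ext(\Sigma M)$ in stem $12$ are permanent cycles. So (c), applied one filtration at a time, shows that this element comes from $\pi_{12}\Sigma M$. By Lemma~\ref{lem:C}, it is already zero in $\pi_{12}Q^6$.
\end{proof}

\subsection{Completing the induction}
Let $W$ be the cofiber of $I\vee N^6\to Y(12)_4$. Since $Y(12)_4^8\simeq I^8\vee N^6$, it is also the cofiber of
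\[
s_{k+1}:S^{12}=I/I^8\longrightarrow Y(12)_9.
\]
By Lemma~\ref{lem:key}, $g$ extends to a map $\bar g:W\to Q$. Define $f_{k+1}$ to be the $8k$-fold suspension of
\[
Y(12)_9\longrightarrow W\xrightarrow{\ \bar g\ }Q\xrightarrow{\ \bar f\ }S^{-8k}.
\]
Properties (i) and (ii) hold by construction.

To prove (iii), let $\beta\in\pi_9Q$ be the restriction of $\bar g$ to the bottom cell $S^9=N^9/N^6$ of $W$. Thus $\phi_{k+1}=\bar f\beta$. We claim that $\beta$ comes from $Q^4=\Sigma M$.

By \eqref{eq:skel}, the composite $N^9\to S^9\xrightarrow{\beta}Q\to Q/Q^6$ is null. Also $[\Sigma N^6,Q/Q^6]=0$ for dimension reasons. Hence $\beta$ lifts to $Q^6$. Its image in $Q/Q^4=Y(4)_5$ therefore comes from $Y(4)_5^6$. By Proposition~\ref{prop:split} with $n=8k+4$, the inclusion $Y(4)_5^6\to Y(4)_5$ factors through $\Sigma^4C$ for an $\eta^2$-complex $C$. Since $\pi_9\Sigma^4C=0$, the claim follows.

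We may now regard $\beta$ as an element of $\pi_8M$. Then $\kappa\beta\in\{0,8\sigma\}$, so $\kappa\beta\eta=0$. Hence $\beta\eta=\iota\gamma$ for some $\gamma\in\pi_9$, and $\eta\phi_{k+1}=\gamma\phi_k$. This proves Theorem~\ref{thm:induction}.\qed

\begin{cor}\label{cor:phi}
For all $k\geq0$, we have $\eta^2\phi_k\in\{0,4\zeta_k\}$.
\end{cor}

\begin{proof}
We show by induction on $k$ that $\eta\mu_r\phi_k\in\{0,4\zeta_{r+k}\}$ for all $r\geq0$. The corollary is the case $r=0$. For $k=0$ the claim holds because $\phi_0\in\{0,\eta\}$.

By (iii), we can write $\eta\phi_{k+1}=(n\mu+\eta\alpha)\phi_k$ with $n\in\{0,1\}$ and $\alpha\in\pi_8$. Then
\[
\eta\mu_r\phi_{k+1}=n\,\mu\mu_r\phi_k+\alpha\cdot\eta\mu_r\phi_k.
\]
The last term is zero, because $\eta\mu_r\phi_k$ is divisible by $2$ and $2\alpha=0$. The product $\mu\mu_r\in\pi_{8r+10}$ has Adams filtration at least $4r+6$, so it is $0$ or $\eta\mu_{r+1}$ by \ref{A2}. The inductive hypothesis for $r+1$ finishes the proof.
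\end{proof}

\section{Step 2: Proof of Proposition~\ref{prop:parity}}\label{sec:step2}

\subsection{The coefficient groups}
The irreducible real representations of $G$ are $1$, $\Rt$, and one representation $V_n$ for each weight $n\geq1$. The character of $V_n$ vanishes at $j$. On $T$ it is $L^n+L^{-n}$ for even $n$, and $2(L^n+L^{-n})$ for odd $n$.

Write $KO_G^{m\Rt}=\widetilde{KO}_G(S^{-m\Rt})$, and let $a\in KO_G^{\Rt}$ be the image of $a_{\Rt}$. There is an exact sequence
\begin{equation}\label{eq:exact}
KO_T^m\xrightarrow{\ \tr\ }KO_G^{m\Rt}\xrightarrow{\ a\ }KO_G^{(m+1)\Rt}\longrightarrow KO_T^{m+1}.
\end{equation}
The groups in the next lemma are known \cite{Sch,Lin}. We include the computation because we also need the transfer.

\begin{lem}\label{lem:coeff}\hfill
\begin{enumerate}[label=(\roman*)]
\item We have $KO_T^3=0$. The group $KO_T^2$ is free on classes $\tau_n$, $n\geq1$, whose complexifications are $L^n-L^{-n}$.
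\item The map $a^2:RO(G)\to KO_G^{2\Rt}$ is onto. Its kernel is spanned by $1+\Rt$, the $V_n$ with $n$ odd, and the $2V_n$ with $n$ even.
\item We have $\tr(\tau_n)=a^2V_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Over a space on which $T$ acts trivially, equivariant bundles split according to the weights of $T$. This splits \eqref{eq:exact}. The group $KO_T^m$ has the summand $KO^m(\mathrm{pt})$ in weight $0$, and the summand $K^m(\mathrm{pt})$ in each weight $n\geq1$. Let $\tau_n$ be the realification of $L^n$ times the generator of $K^2(\mathrm{pt})$. Complex conjugation acts on that generator by $-1$, and (i) follows.

In weight $0$ we have $KO^1(\mathrm{pt})=KO^2(\mathrm{pt})=0$. So \eqref{eq:exact} shows that $a^2$ is onto, with kernel spanned by $\tr(1)=1+\Rt$.

In weight $n\geq1$, a $G$-bundle is a complex bundle on which $j$ acts antilinearly with $j^2=(-1)^n$. By Section~\ref{subsec:KO}, the weight $n$ summand of $KO_G^{m\Rt}$ is $KO^{-m}(\mathrm{pt})$ for even $n$, and $KO^{-m-4}(\mathrm{pt})$ for odd $n$. For odd $n$ this is zero when $m=2$, which proves (ii) and (iii) in that weight.

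For even $n$, the summands for $m=0,1,2,3$ are $\Z_{(2)},\Z/2,\Z/2,0$. Since $K^1(\mathrm{pt})=0$, the first map $a$ is onto and the second is injective. So $a^2V_n$ generates the summand for $m=2$. The transfer onto this summand is surjective because the next group is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:parity}}
The Thom isomorphism for $8k\Rt$ gives identifications
\[
KO^0(D)\cong KO_G^{2\Rt}\big(S(4k\HH)\big),\qquad KO^{8k+2}(\CP^{8k-1})\cong KO_T^2\big(S(4k\HH)\big).
\]
Under these, $t^*$ is the transfer up to sign, and $c(8k+2)$ is the restriction of $a^2\chi_1$. The Gysin sequence of $4k\HH$ shows two things. First, the kernel of restriction $KO_G^{2\Rt}\to KO_G^{2\Rt}(S(4k\HH))$ is $\chi_2KO_G^{2\Rt}$. Second, restriction $KO_T^2\to KO_T^2(S(4k\HH))$ is onto, since $KO_T^3=0$.

Each $L^n-L^{-n}$ is $L-L^{-1}$ times an integral polynomial in $y$. So the second statement has the following consequence.

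\begin{lem}\label{lem:integral}
The complexification of every class in $KO^{8k+2}(\CP^{8k-1})$ has the form $(L-L^{-1})\sum_nh_ny^n$ with integers $h_n$.\qed
\end{lem}

The class determines $h_n$ for $n\leq4k-1$, because $(L-L^{-1})y^n=2x^{2n+1}+\cdots$.

Now lift the image of $\xi$ to a class $\tilde\xi=\sum\xi_n\tau_n\in KO_T^2$, and write
\begin{equation}\label{eq:h}
\sum_n\xi_n(L^n-L^{-n})=(L-L^{-1})\sum_nh_ny^n.
\end{equation}
On $\CP^{8k-1}$ this equals $dx^{4k+1}$. So $h_n=db_n$ for $n\leq4k-1$, which proves (i).

Under the hypothesis of (ii), Lemma~\ref{lem:coeff} gives $\alpha\in RO(G)$ such that
\begin{equation}\label{eq:main}
a^2\Big(\ell\chi_1\pm\sum_n\xi_nV_n\Big)=a^2\chi_2\alpha.
\end{equation}
By Lemma~\ref{lem:coeff}(ii), two ring homomorphisms on $RO(G)$ vanish on the kernel of $a^2$. One is the value of the character at $j$. The other is the character on $T$, reduced mod $2$, which takes values in $\F[y]$. We apply each of them to \eqref{eq:main}, using \eqref{eq:euler}.

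The first gives $\pm2^{4k}\ell=2^{4k}\alpha(j)$. Every irreducible representation has dimension congruent mod $2$ to its character at $j$. Therefore
\[
\dim\alpha\equiv\ell\pmod2.
\]

The second gives
\[
\sum_{n\text{ even}}\xi_n(L^n+L^{-n})\equiv y^{4k}\cdot\alpha|_T\pmod2.
\]
The left side is the part of \eqref{eq:h} of even weight, reduced mod $2$. Modulo $2$ we have $L-L^{-1}\equiv y\equiv L+L^{-1}$, so all weights in $y^n$ have the parity of $n$. The left side is therefore $\sum_{n\text{ odd}}h_ny^{n+1}$. The constant term of $\alpha|_T$, as a polynomial in $y$, is $\dim\alpha$. Comparing coefficients of $y^{4k}$ gives
\[
db_{4k-1}=h_{4k-1}\equiv\dim\alpha\equiv\ell\pmod 2.\tag*{\qed}
\]

\section{Step 4: Proof of Theorem~\ref{thm:exceptional}}\label{sec:step4}

Let $k$ be odd. Put $s=4k-3$ and $Z=S\langle s\rangle$. By \ref{A2}, the first three nonzero homotopy groups of $Z$ in positive degrees are in degrees $8k-7$, $8k-6$ and $8k-5$. Let $\omega=4\zeta_{k-1}$ be the element of order two in $\pi_{8k-5}Z$.

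By Lemma~\ref{lem:drop}, the map $a^7$ carries $X(8k+3)^{8k-5}$ into $X(8k-4)^{8k-7}$, and $X(8k+3)^{8k-6}$ into $X(8k-4)^{8k-8}$. So the restriction of $c(8k+3)$ to $X(8k+3)^{8k-5}$ is the pinch map to $S^{8k-5}$ followed by an element of $\pi_2\cdot\phi_{k-1}$. By Corollary~\ref{cor:phi}, this element is $0$ or $\omega$. Theorem~\ref{thm:exceptional} therefore follows from the next proposition.

\begin{prop}\label{prop:omega}
The composite $X(8k+3)^{8k-5}\to S^{8k-5}\xrightarrow{\ \omega\ }S^0$ is null.
\end{prop}

\subsection{A cohomotopy class of high Adams filtration}

\begin{lem}\label{lem:xi}
There is a map $\xi:\Sigma^{-8k-2}\CP^{8k-1}_+\to S^0$ of degree $2^s$ that lifts to $Z$.
\end{lem}

\begin{proof}
Let $P=\Sigma^{-8k-2}\CP_{4k+1}^{8k-1}$, which has cells in dimensions $0,2,\dots,8k-4$. It is enough to extend a generator $S^0\to Z$ of $\pi_0Z$ over $P$. The obstruction is the composite
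\[
\Sigma^{-1}(P/S^0)\longrightarrow S^0\longrightarrow Z.
\]
It is zero on homology, so it lifts to $S\langle s+1\rangle$. That spectrum has no homotopy in degrees $1,\dots,8k-7$. Hence the obstruction factors through the top cell, by way of some $\alpha\in\pi_{8k-5}Z$. By \ref{A2}, it suffices to show that the real $e$-invariant of $\alpha$ is zero.

Regard $\alpha$ as an element of $\pi_{8k-5}$. The factorization gives a map $P\to S^0\cup_\alpha e^{8k-4}$, of degree $2^s$ on the bottom cell and degree $1$ on the top cell. Choose a $KO$-class on the target that restricts to $1$ on $S^0$. Its Chern character is $1$ plus $2r$ times the top class, where $r\in\mathbb Q$ represents the real $e$-invariant in $\mathbb Q/\Z_{(2)}$. The pullback of this class to $\CP^{8k-1}$ has Chern character
\[
2^sx^{4k+1}\pm2rx^{8k-1}=(L-L^{-1})\Big(\sum_n2^sb_ny^n\pm ry^{4k-1}\Big).
\]
By Lemma~\ref{lem:integral}, $2^sb_{4k-1}\pm r$ is an integer. By Lemma~\ref{lem:b}(iii), so is $2^sb_{4k-1}$. Hence $r$ is an integer.
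\end{proof}

\subsection{Proof of Proposition~\ref{prop:omega}}
Take $\xi$ as in Lemma~\ref{lem:xi}. The number $2^sb_{4k-1}$ is odd by Lemma~\ref{lem:b}(iii). So Proposition~\ref{prop:parity}(ii), with $\ell=0$, shows that
\begin{equation}\label{eq:nonzero}
\xi t\text{ is nonzero in }KO^0(D).
\end{equation}
On the other hand, $\xi ta=0$ by \eqref{eq:D}.

We first choose a lift $D\to Z$ of $\xi t$ whose class in $H^0(D;\pi_0Z)$ is zero. The fiber of $Z\to S\langle s-1\rangle$ has a wedge summand $\Sigma^{-1}H\F$. The composite $\Sigma^{-1}H\F\to Z\to H\pi_0Z$ is the integral Bockstein, because $\pi_0Z$ has index two in $\pi_0S\langle s-1\rangle$. Every element of
\[
H^0(D;\Z_{(2)})\cong H^{8k+2}(B;\Z_{(2)})=\Z/2
\]
is a Bockstein. So any lift can be corrected by a map $D\to\Sigma^{-1}H\F\to Z$, and this does not change its composite to $S^0$.

The corrected lift factors through the $0$-connected cover of $Z$, which is $(8k-8)$-connected. It therefore factors through a map
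\[
\theta:D/D^{8k-8}\longrightarrow Z.
\]
The source is a Thom spectrum over $\RP^2$ with total Stiefel--Whitney class $1+w^2$. Hence
\[
D/D^{8k-8}\simeq\big(S^{8k-6}\vee S^{8k-5}\big)\cup_{(\eta,2)}e^{8k-4}.
\]
Let $(\theta_1,\theta_2)\in\pi_{8k-6}Z\oplus\pi_{8k-5}Z$ be the restriction of $\theta$ to the wedge, so that $\eta\theta_1+2\theta_2=0$. This pair is nonzero. Otherwise $\xi t$ would factor through $S^{8k-4}$ and vanish in $KO^0(D)$, contrary to \eqref{eq:nonzero}.

Now use \ref{A2}. If $\theta_1=0$, then $\theta_2=\omega$. If $\theta_1\neq0$, then $2\theta_2=\eta\theta_1=\omega$ and $2\theta_1=0$. So either $\theta$ or $2\theta$ restricts to $(0,\omega)$. Thus some multiple of $\xi t$ restricts on $D^{8k-5}$ to the pinch map followed by $\omega$.

Finally, $a:X(8k+3)^{8k-5}\to D^{8k-5}$ has odd degree on the top cell, since $w\cdot wv^{4k-1}\neq0$ in $H^*(B;\F)$. Precomposing with $a$ and using $\xi ta=0$ proves the proposition.\qed

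\appendix
\section{Coefficients of $x^{4k+1}/\sinh x$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:b}]
With $y=2\cosh x-2$, we have
\[
\frac{\sinh ux}{\sinh x}=\sum_{n\geq0}\binom{u+n}{2n+1}y^n=\sum_{n\geq0}\frac{u(u^2-1^2)\cdots(u^2-n^2)}{(2n+1)!}\,y^n.
\]
For positive integers $u$, this is the usual expansion of a Chebyshev polynomial of the second kind. It then holds identically, since the coefficient of each power of $x$ is a polynomial in $u$ on both sides. Taking the coefficient of $u^{4k+1}$ and comparing with \eqref{eq:b} gives
\[
b_n=\pm\frac{(4k+1)!}{2\,(2n+1)!}\,E_n\qquad(n\geq2k),
\]
where $E_n$ is the elementary symmetric function of degree $n-2k$ in $1^2,\dots,n^2$. Odd squares are $1$ mod $4$ and even squares are $0$ mod $4$, so $E_n\equiv\binom{\lceil n/2\rceil}{n-2k}\pmod4$. In particular,
\[
E_{4k-2}\equiv2k-1,\qquad E_{4k-1}\equiv2k,\qquad E_{4k}\equiv1\pmod4.
\]
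Parts (i) and (ii) now follow from
\[
\frac{b_{4k-1}}{b_{4k}}=\pm\,8k(8k+1)\frac{E_{4k-1}}{E_{4k}},\qquad
\frac{b_{4k-1}}{b_{4k-2}}=\pm\frac{E_{4k-1}}{(8k-1)(8k-2)E_{4k-2}}.
\]
If $k$ is odd, then $\ord(E_{4k-1})=1$ and $\ord(8k)=3$. Therefore
\[
\ord(b_{4k-1})=\ord\big((4k)!\big)-\ord\big((8k)!\big)+3=3-4k,
\]
which is part (iii).
\end{proof}

\end{document}
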